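\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\floatname{algorithm}{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}

\title{Optimal Contention Resolution for Matroid Unions\\ in Announced Random Order via Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online contention resolution for the $k$-fold union of a matroid. Offline, the optimal balance is $\gamma_k=1-e^{-k}k^k/k!$ for the worst matroid. Under random arrivals this constant was known to be attainable for $k=1$ and for $k$-uniform matroids, while the guarantees for general unions fell short of it. We show that $\gamma_k$ is attainable for every matroid, every $k$ and all activation probabilities, when the order is uniformly random and is announced in advance. If the order is not announced, an element that is active with probability $x_e$ can be guaranteed $\gamma_k-x_e/2$. This is optimal as the probabilities vanish; the unannounced case with large probabilities remains open.

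The result for announced order is a case of a Border-type characterization. For $k$ possibly different matroids, we determine exactly which probabilities of assignment to each of them can always be guaranteed, and the answer is the same as for $k$ single items allocated offline. The proof runs backward induction on one number per element and matroid. These numbers define posted prices, and they respond monotonically to changes in the set of future arrivals.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose an operator has $k$ channels on a network, and links ask to be switched on one at a time. The links placed on any one channel must form a forest. Each link makes its request independently, with a known probability, and the expected demand fits in the $k$ channels. The realized demand may not fit, so some requests must be refused, and each must be answered on arrival. How large a chance of acceptance can be promised to every link?

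This is the \emph{contention resolution} problem~\cite{CVZ,FSZ} for a \emph{$k$-fold matroid union}. The forests may be replaced by the independent sets of any matroid $M$. When $M$ has rank one, the constraint says that at most $k$ requests are accepted. That case is well understood. The best promise is
\[
\gamma_k=1-e^{-k}\frac{k^k}{k!}\;\approx\;1-\frac{1}{\sqrt{2\pi k}}
\]
when all requests are seen at once~\cite{Yan}, and it is still $\gamma_k$ when they arrive in random order~\cite{AM,DLN}.

For a general matroid only the offline half of this picture is known. Chekuri, Song and Zhang~\cite{CSZ} proved that $\gamma_k$ is attainable offline for every $M$. The published online guarantees that we know of are $1-1/e$ in random order~\cite{LS}, which does not improve with $k$, and $1-O(\sqrt{\log k/k})$ in adversarial order~\cite{AGPRWWZ}. Neither matches $\gamma_k$ for $k\ge2$.

The difficulty is that $\gamma_k$ requires \emph{pooling}: a request that finds one channel blocked must try another. The stream of requests reaching a channel then depends on the state of the other channels, and is no longer independent. With a single counter this dependence is easy to track. In a general matroid it is not, and a rare request may be spanned by common ones unless it is protected from them. We therefore ask:

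\begin{tcolorbox}
Under random arrivals, is every $k$-fold matroid union as easy as selecting $k$ items? That is, can every active request be accepted with probability $\gamma_k$?
\end{tcolorbox}

We answer yes when the random order is announced at the start, and yes in the limit of small probabilities when it is not.

\subsection{Overview of our Mechanism and Main Result}

Our mechanism, \textbf{Height Pricing} (Mechanism~\ref{alg:main}), is designed for requests with random values. It has two parts.
\begin{enumerate}[nosep]
\item \emph{Backward pass.} Going through the order from last to first, it gives each request a number in each channel, which we call its \emph{height}.
\item \emph{Posted prices.} An arriving request is charged, in each channel, the amount by which it would reduce the largest total height of future requests that still fit there. It picks its favorite channel at these prices, or leaves.
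\end{enumerate}
A separation argument turns the welfare guarantee of this mechanism into a promise to each request (Corollary~\ref{cor:union} and Theorem~\ref{thm:unannounced}).

\begin{tcolorbox}
Let $M$ be any matroid, let $k\ge1$, and let the activation probabilities $x$ lie in the polytope of the $k$-fold union of $M$. In uniformly random order, each active request $e$ can be accepted with probability at least
\begin{itemize}[nosep]
\item $\gamma_k$, if the order is announced in advance;
\item $\gamma_k-x_e/2$, if it is not.
\end{itemize}
No constant above $\gamma_k$ is possible, even offline and even as $\max_e x_e\to0$.
\end{tcolorbox}

For $k=2,3,4$ the guarantee is about $0.729$, $0.776$ and $0.805$, against the earlier $0.632$. The scheme names a channel on arrival and never moves a request afterwards. The channels may also be $k$ \emph{different} matroids. In that generality, Theorem~\ref{thm:border} describes all vectors of per-channel assignment probabilities that can always be guaranteed.

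We note two limits of these results. For unannounced order and large $x_e$ we do not reach $\gamma_k$, and we leave that case open. Also, Height Pricing runs in polynomial time for explicitly given value distributions, but the per-request schemes are mixtures of its runs and we prove only that they exist.

\subsection{Overview of our Techniques}

The proof has three steps: $(i)$ a potential for each channel that tolerates arbitrary dependence between channels, $(ii)$ a Border-type inequality that ties the channels together, and $(iii)$ a monotonicity property that reduces random order to a Poisson computation.

The potential of a channel is the largest total height of a set of future requests that is independent after contracting the requests already assigned there. Accepting a request lowers the potential by exactly its price. When a request passes, its height leaves the potentials of all $k$ channels. We choose the heights so that this loss is at most the request's expected surplus, \emph{whatever the state of the channels}. Expected welfare is then at least the initial potential (Proposition~\ref{prop:fixed}), and we never need the joint law of the channels.

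It remains to show that the initial potential is large. This concerns only the backward pass, in which all channels are empty. There, the total price of a feasible fractional demand is at most a fixed multiple of the potential. We combine the channels with weights $\Pr(\Poi(\mu t)=c-1)$, the chance that the $c$-th of $k$ single items is the next to go at time $t$. The only fact used about these weights is that the first $c$ of them sum to the chance that item $c$ is still available.

Finally, a request that arrives now is known not to arrive later, which could bias the price it faces. We show that deleting a future request can only lower every height (Lemma~\ref{lem:monotone}), so the bias is in our favor. This is why large activation probabilities cost nothing when the order is announced.

\subsection{Related Work}

Prior work falls into two groups. The first concerns a fixed number of items. Border~\cite{Border} characterized the interim allocation probabilities that are feasible for one item, and Che, Kim and Mierendorff~\cite{CKM} extended this to capacity constraints. Yan~\cite{Yan} obtained $\gamma_k$ as the correlation gap of $k$ items. Arnosti and Ma~\cite{AM} attain it in random order, and Dughmi, Livanos and Nuti~\cite{DLN} do so from one sample per element. In adversarial order the optimal constant is smaller~\cite{Alaei,JMZ}.

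The second group concerns matroids. Contention resolution was introduced offline by Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, online by Feldman, Svensson and Zenklusen~\cite{FSZ}, and in random order by Adamczyk and W{\l}odarczyk~\cite{AW}. Lee and Singla~\cite{LS} gave optimal schemes for one matroid, building on the prices of Kleinberg and Weinberg~\cite{KW} and of Ehsani et al.~\cite{EHKS}. For $k$-fold unions, the closest works are the offline theorem of~\cite{CSZ} and the online scheme of Alon et al.~\cite{AGPRWWZ}; a low-recourse variant appears in~\cite{FKLS}. A random order that is revealed at the start is also the model of Ma, MacRury and Stein~\cite{MMS}, and the regime of vanishing probabilities is studied by Nuti and Vondr\'ak~\cite{NV} for matchings. Recent work shows that the matroid secretary problem is as easy as its rank-one case~\cite{ABHHMS}; we do not use its methods.

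We borrow four ideas. Pricing an element by the loss in a maximum-weight completion is due to Kleinberg and Weinberg~\cite{KW}, who use a fresh sample of the values where we use deterministic heights. In rank one, our update is the recursion of Derman, Lieberman and Ross~\cite{DLR} (see Appendix~\ref{app:warm}). Our Poisson weights are a solution of the $k$-item linear program used in~\cite{Alaei,JMZ}. Passing from welfare to per-element guarantees by duality follows~\cite{CVZ,LS}.

\section{Preliminaries}\label{sec:prelim}

There is a set $E$ of $n$ requests and there are $k$ channels. Channel $c\in[k]$ is a matroid $M_c$ on $E$, with rank function $r_c$, closure $\cl_c$ and polytope
\[
P(M_c)=\{y\in\R_+^E:\ y(S)\le r_c(S)\text{ for all }S\subseteq E\},\qquad y(S)=\sum_{e\in S}y_e .
\]
Requests arrive one at a time. On arrival a request is irrevocably assigned to one channel or rejected. The set $A_c$ assigned to channel $c$ must stay independent in $M_c$. The order is \emph{announced} if it is revealed before the first arrival, and \emph{unannounced} if each request is identified only when it arrives.

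In the contention resolution problem, request $e$ is \emph{active} with a known probability $x_e$, independently of the other requests and of the order. This is revealed on arrival, and only active requests may be assigned. We say that $x\in[0,1]^E$ has \emph{load} $\mu>0$ if $x\in\mu P(M_c)$ for every $c$. A loop of any $M_c$ then has $x_e=0$ and can be ignored, so we assume that there are no loops.

The $k$-fold union $M^{\vee k}$ has as its independent sets the unions of $k$ independent sets of $M$. Its rank function is at most $k$ times that of $M$. Hence every $x\in P(M^{\vee k})$ has load $k$ for the channels $M_1=\dots=M_k=M$, and every assignment selects a set that is independent in $M^{\vee k}$.

\subsection{Interim Probabilities and Benchmarks}

\begin{definition}[Interim guarantee]
A scheme \emph{guarantees} $\alpha\in\R_+^k$ if every request $e$ is assigned to every channel $c$ with probability at least $\alpha_cx_e$.
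\end{definition}

Let $\Poi(\mu)$ denote a Poisson variable of mean $\mu$, and put
\begin{equation}\label{eq:beta}
\beta_j(\mu)=\frac{\E\min\{\Poi(\mu),j\}}{\mu}=\frac1\mu\sum_{c=1}^{j}\Pr(\Poi(\mu)\ge c).
\end{equation}
Since $\E(k-\Poi(k))^+=k\Pr(\Poi(k)=k)$, we have $\beta_k(k)=\gamma_k$. Single items already impose the following limits, which do not depend on the arrival model.

\begin{lemma}\label{lem:upper}
Let every $M_c$ be the uniform matroid of rank one, and let $x_e=\mu/n$ for all $e$. Suppose that for all large $n$ some scheme, possibly offline, guarantees $\alpha$. Then
\begin{equation}\label{eq:border}
\sum_{c\in S}\alpha_c\le\beta_{|S|}(\mu)\qquad\text{for every }S\subseteq[k].
\end{equation}
Likewise, a probability of acceptance into some channel that is guaranteed to every active request for all large $n$ is at most $\beta_k(\mu)$.
\end{lemma}

The proof is in Appendix~\ref{app:upper}.

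\section{Mechanism and Guarantees}\label{sec:mech}

We first work with values. Request $e$ has a random vector $v_e=(v_{e,1},\dots,v_{e,k})\in\R_+^k$ with finite mean and known law, revealed on arrival. These vectors are independent of each other and of the order. Assigning $e$ to channel $c$ earns $v_{e,c}$, and \emph{welfare} is the total earned.

\begin{definition}[Heights, potential and prices]
A \emph{height function} is a map $h:E\to\R_+$. Let $L_\theta(h)=\{f\in E:h(f)>\theta\}$. For a channel $c$, a set $A\subseteq E$ and a request $e$, define
\begin{align*}
R_c(h,A)&=\int_0^\infty\big[r_c(L_\theta(h)\cup A)-r_c(A)\big]\,d\theta,\\
\pi_c(e;h,A)&=\int_0^\infty\one\{e\in\cl_c(L_\theta(h)\cup A)\}\,d\theta .
\end{align*}
\end{definition}

The potential $R_c(h,A)$ is the largest total height of an independent set of $M_c/A$. The price $\pi_c(e;h,A)$ is infinite exactly when $e\in\cl_c(A)$. Otherwise it is found by scanning the requests in decreasing order of height until, together with $A$, they span $e$.

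For $v\in\R_+^k$, prices $p\in[0,\infty]^k$ and $c\in\{0,\dots,k\}$, let
\[
m_c(v,p)=\max\{0,\ v_{c+1}-p_{c+1},\ \dots,\ v_k-p_k\}.
\]
This is the best surplus available from the channels after $c$. In particular $m_k=0$, and $m_0$ is the surplus from choosing freely. For $\tau\in\R_+^k$ define the \emph{height update}
\begin{equation}\label{eq:update}
\eta_{e,c}(\tau)=\E\max\{\tau_c,\ v_{e,c}-m_c(v_e,\tau)\}.
\end{equation}

\begin{algorithm}
\caption{Height Pricing}\label{alg:main}
\begin{algorithmic}
\REQUIRE The matroids, the laws of the values, and the order $e_1,\dots,e_n$.
\STATE Set $h_c^{n+1}\equiv0$ and $A_c=\emptyset$ for every channel $c$.
\FOR{$i=n,n-1,\dots,1$}
\STATE Let $\tau_c=\pi_c(e_i;h_c^{i+1},\emptyset)$ for every $c$.
\STATE For every $c$, let $h_c^{i}$ equal $h_c^{i+1}$, except that $h_c^i(e_i)=\eta_{e_i,c}(\tau)$.
\ENDFOR
\FOR{$i=1,2,\dots,n$}
\STATE Post the prices $p_c=\pi_c(e_i;h_c^{i+1},A_c)$ and observe $v_{e_i}$.
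\STATE If $\max_c(v_{e_i,c}-p_c)>0$, add $e_i$ to $A_c$ for a maximizing $c$. Otherwise reject $e_i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

A spanned request faces an infinite price, so the sets $A_c$ stay independent. The prices offered to a request do not depend on its own realized values.

We analyze orders generated by independent arrival times. Uniformly random order is the case of uniform times; the extra generality is used in Section~\ref{sec:unannounced}.

\begin{definition}[Balanced arrivals]
Let the times $T_e\in[0,1]$ be independent with densities $g_e$, and let the requests arrive in increasing order of time. The arrivals are \emph{$\mu$-balanced for $x$} if $(x_eg_e(t))_{e\in E}\in\mu P(M_c)$ for every $c$ and almost every $t$.
\end{definition}

Write
\[
a_c(t)=\Pr(\Poi(\mu t)=c-1),\qquad H_c(t)=a_1(t)+\dots+a_c(t).
\]
The time of the $c$-th point of a Poisson process of rate $\mu$ has density $\mu a_c$. Therefore
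\begin{equation}\label{eq:poisson}
H_c(t)+\mu\int_0^ta_c(s)\,ds=1,\qquad \sum_{c=1}^j\int_0^1a_c(s)\,ds=\beta_j(\mu).
\end{equation}

\begin{theorem}[Welfare]\label{thm:welfare}
For each $e$, let $X_e\in\{0,1\}$ be jointly distributed with $v_e$ in any way, and put $x_e=\E X_e$ and $W_{e,c}=\E[v_{e,c}X_e]$. If the arrivals are $\mu$-balanced for $x$ and the order is announced, then the expected welfare of Height Pricing is at least
\[
\sum_{e\in E}\sum_{c=1}^kW_{e,c}\int_0^1g_e(t)\,a_c(t)\,dt .
\]
\end{theorem}

The variables $X_e$ appear only in the analysis. We prove the theorem in Sections~\ref{sec:fixed} and~\ref{sec:random}. It implies that the limits of Lemma~\ref{lem:upper} are the only ones.

\begin{theorem}[Interim probabilities]\label{thm:border}
Fix $k$, $\mu>0$ and $\alpha\in\R_+^k$. The following are equivalent.
\begin{enumerate}[nosep]
\item The vector $\alpha$ satisfies~\eqref{eq:border}.
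\item For all matroids $M_1,\dots,M_k$ on a common ground set and every $x$ of load $\mu$, some online scheme guarantees $\alpha$ in announced uniformly random order.
\end{enumerate}
\end{theorem}

\begin{corollary}[Matroid unions]\label{cor:union}
Let $M$ be a matroid, and let the order be uniformly random and announced.
\begin{enumerate}[nosep]
\item For every $x\in P(M^{\vee k})$, some online scheme selects an independent set of $M^{\vee k}$ that contains each active request with conditional probability at least $\gamma_k$. No larger constant holds for all $M$ and $x$.
\item If each request has one value, common to all channels, then Height Pricing earns at least $\gamma_k$ times the expected maximum weight of an independent set of $M^{\vee k}$.
\end{enumerate}
\end{corollary}

Without the announcement we lose an amount that depends only on the request's own probability.

\begin{theorem}[Unannounced order]\label{thm:unannounced}
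Let $x$ have load $\mu$ for $M_1,\dots,M_k$. In unannounced uniformly random order, some online scheme assigns each request $e$ to a channel with probability at least $(\beta_k(\mu)-x_e/2)\,x_e$. For $x\in P(M^{\vee k})$ this is $(\gamma_k-x_e/2)\,x_e$.
\end{theorem}

\section{The Guarantee for a Fixed Order}\label{sec:fixed}

In this section we show that Height Pricing earns its initial potential in every order. We start with the facts we need about a single channel. These are the only places where the matroid structure enters.

\begin{lemma}\label{lem:potential}
Fix a channel and drop its index.
\begin{enumerate}[label=(\alph*),nosep]
\item The price $\pi(e;h,A)$ is nondecreasing in $h$ and in $A$.
\item If $e\notin\cl(A)$, then $R(h,A)-R(h,A\cup\{e\})=\pi(e;h,A)$.
\item Let $h(e)=0$, and let $h'$ equal $h$ except that $h'(e)=\eta$. Then
$R(h',A)-R(h,A)=(\eta-\pi(e;h,A))^+$.
\item If $y\in\mu P(M)$, then $\sum_ey_e\,\pi(e;h,\emptyset)\le\mu R(h,\emptyset)$.
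\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because closure is monotone. For (b), we have $r(A\cup\{e\})=r(A)+1$. So for any set $L$,
\[
\big[r(L\cup A)-r(A)\big]-\big[r(L\cup A\cup\{e\})-r(A\cup\{e\})\big]=\one\{e\in\cl(L\cup A)\}.
\]
Take $L=L_\theta(h)$ and integrate over $\theta$.

For (c), the set $L_\theta(h')$ is $L_\theta(h)\cup\{e\}$ for $\theta<\eta$ and is $L_\theta(h)$ otherwise. Hence the difference equals $\int_0^\eta\one\{e\notin\cl(L_\theta(h)\cup A)\}\,d\theta$. The sets $L_\theta(h)$ shrink as $\theta$ grows. So this indicator is $0$ for $\theta<\pi(e;h,A)$ and $1$ for $\theta>\pi(e;h,A)$, which proves (c).

For (d),
\[
\sum_ey_e\,\pi(e;h,\emptyset)=\int_0^\infty y\big(\cl(L_\theta(h))\big)\,d\theta\le\mu\int_0^\infty r(L_\theta(h))\,d\theta=\mu R(h,\emptyset).\qedhere
\]
\end{proof}

The next lemma concerns one request and all $k$ channels. Part (b) says that the heights are small enough to be paid for in every state. Part (c) says that they are large enough to cover any fractional assignment of the request.

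\begin{lemma}\label{lem:update}
Fix a request $e$ and $\tau\in\R_+^k$, and let $z_c=\eta_{e,c}(\tau)-\tau_c\ge0$.
\begin{enumerate}[label=(\alph*),nosep]
\item Each $\eta_{e,c}(\tau)$ is nondecreasing in every coordinate of $\tau$.
\item If $p\in[0,\infty]^k$ and $p\ge\tau$, then $\sum_c(\eta_{e,c}(\tau)-p_c)^+\le\E\,m_0(v_e,p)$.
\item For all $a_1,\dots,a_k\ge0$, and with $X_e$, $x_e$, $W_{e,c}$ as in Theorem~\ref{thm:welfare},
\[
\sum_{c}a_c\,(W_{e,c}-x_e\tau_c)\le\sum_c(a_1+\dots+a_c)\,z_c .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v_e$. The function $m_c(v,p)$ is nonincreasing in $p$, which gives (a) by~\eqref{eq:update}. Since $m_{c-1}=\max\{m_c,\,v_c-p_c\}$, we also have
\begin{equation}\label{eq:telescope}
m_{c-1}(v,p)-m_c(v,p)=\big(v_c-p_c-m_c(v,p)\big)^+ .
\end{equation}

For (b), use Jensen's inequality, then $\tau_c\le p_c$, and then $m_c(v,\tau)\ge m_c(v,p)$:
\begin{align*}
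(\eta_{e,c}(\tau)-p_c)^+
&\le\E\big(\max\{\tau_c,\,v_c-m_c(v,\tau)\}-p_c\big)^+\\
&=\E\big(v_c-m_c(v,\tau)-p_c\big)^+
\le\E\big(v_c-p_c-m_c(v,p)\big)^+ .
\end{align*}
By~\eqref{eq:telescope} the right-hand sides sum over $c$ to $\E\,m_0(v,p)$.

For (c), equations~\eqref{eq:update} and~\eqref{eq:telescope} give $z_c=\E[m_{c-1}(v,\tau)-m_c(v,\tau)]$. Hence $\E\,m_{c-1}(v,\tau)=z_c+\dots+z_k$. Pointwise, $X_e(v_c-\tau_c)\le(v_c-\tau_c)^+\le m_{c-1}(v,\tau)$. So
\[
W_{e,c}-x_e\tau_c\le z_c+\dots+z_k .
\]
Multiply by $a_c$ and sum over $c$.
\end{proof}

\begin{proposition}\label{prop:fixed}
For every fixed order, the expected welfare of Height Pricing is at least $\sum_cR_c(h_c^1,\emptyset)$.
\end{proposition}

\begin{proof}
Let $A_c^i$ be the set assigned to channel $c$ before $e_i$ arrives, and let $\Psi_i=\sum_cR_c(h_c^i,A_c^i)$. Let $U_i$ be the welfare earned from $e_i$. Condition on the values of $e_1,\dots,e_{i-1}$. This fixes the sets $A_c^i$ and the prices $p_c=\pi_c(e_i;h_c^{i+1},A_c^i)$, and leaves the law of $v_{e_i}$ unchanged.

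By Lemma~\ref{lem:potential}(b), assigning $e_i$ to channel $c$ lowers $R_c(h_c^{i+1},\cdot)$ by $p_c$. The mechanism makes the choice with the largest surplus, so
\[
U_i+\Psi_{i+1}=m_0(v_{e_i},p)+\sum_cR_c(h_c^{i+1},A_c^i).
\]
Let $\tau$ be the vector used for $e_i$ in the backward pass. We have $h_c^{i+1}(e_i)=0$, so Lemma~\ref{lem:potential}(c) gives
\[
\Psi_i=\sum_c(\eta_{e_i,c}(\tau)-p_c)^++\sum_cR_c(h_c^{i+1},A_c^i).
\]
Lemma~\ref{lem:potential}(a) shows that $p\ge\tau$. By Lemma~\ref{lem:update}(b), the conditional expectation of $U_i+\Psi_{i+1}$ is therefore at least $\Psi_i$. Take expectations and sum over $i$, using $\Psi_{n+1}=0$.
\end{proof}

\section{Random Order}\label{sec:random}

We now bound the initial potential from below. For a sequence $\sigma$ of distinct requests, let $h_c[\sigma]$ be the height function of channel $c$ after the backward pass has been run on $\sigma$. Requests outside $\sigma$ have height zero.

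\subsection{Removing a Request Lowers All Heights}

\begin{lemma}\label{lem:monotone}
If $\sigma'$ is a subsequence of $\sigma$, then $h_c[\sigma']\le h_c[\sigma]$ for every channel $c$.
\end{lemma}

\begin{proof}
We use induction on the length of $\sigma$; the empty sequence is trivial. Let $e$ be the first request of $\sigma$. Let $\rho$ and $\rho'$ be $\sigma$ and $\sigma'$ with $e$ deleted. Then $h_c[\rho']\le h_c[\rho]$ for all $c$ by induction, and this proves the claim at every request other than $e$.

If $e$ is not in $\sigma'$, its height there is zero. Otherwise $e$ is also the first request of $\sigma'$. By Lemma~\ref{lem:potential}(a), $\pi_c(e;h_c[\rho'],\emptyset)\le\pi_c(e;h_c[\rho],\emptyset)$ for all $c$. Lemma~\ref{lem:update}(a) then gives the claim at $e$.
\end{proof}

\subsection{Achieving the Poisson Bound}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
Let $\sigma_t$ be the sequence of requests with arrival time greater than $t$, in order of arrival. Let $\sigma_t^{-e}$ be this sequence with $e$ deleted if it is present. Define
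\[
\tau_{e,c}(t)=\pi_c\big(e;h_c[\sigma_t^{-e}],\emptyset\big),\qquad
z_{e,c}(t)=\eta_{e,c}(\tau_e(t))-\tau_{e,c}(t),
\]
where $\tau_e(t)=(\tau_{e,c}(t))_{c\in[k]}$. These are functions of the times $(T_f)_{f\ne e}$, so they are independent of $T_e$. They are bounded, because there are finitely many sequences and no loops.

\emph{The potential.} Almost surely the times are distinct and positive, and the requests after $e$ form the sequence $\sigma_{T_e}^{-e}$. Applying Lemma~\ref{lem:potential}(c) with $A=\emptyset$ at each step of the backward pass gives
\[
R_c(h_c[\sigma_t],\emptyset)=\sum_{e:\,T_e>t}z_{e,c}(T_e).
\]
Let $Z_c(t)$ be the expectation of this quantity. By independence,
\begin{equation}\label{eq:Z}
Z_c(t)=\int_t^1\zeta_c(s)\,ds,\qquad\text{where}\quad\zeta_c(s)=\sum_eg_e(s)\,\E z_{e,c}(s).
\end{equation}
By Proposition~\ref{prop:fixed}, the expected welfare is at least $\sum_cZ_c(0)$.

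\emph{The prices.} Lemmas~\ref{lem:monotone} and~\ref{lem:potential}(a) give $\tau_{e,c}(t)\le\pi_c(e;h_c[\sigma_t],\emptyset)$. The height function on the right is the same for all $e$. So we may apply Lemma~\ref{lem:potential}(d) to the vector $(x_eg_e(t))_e\in\mu P(M_c)$, and obtain for almost every $t$
\begin{equation}\label{eq:prices}
\sum_ex_eg_e(t)\,\E\tau_{e,c}(t)\le\mu Z_c(t).
\end{equation}

\emph{Combining the channels.} Apply Lemma~\ref{lem:update}(c) with $\tau=\tau_e(t)$ and $a_c=a_c(t)$. Take expectations over the times, multiply by $g_e(t)$ and sum over $e$. With~\eqref{eq:prices} this yields
\[
\sum_{e,c}W_{e,c}\,g_e(t)\,a_c(t)\le\sum_c\big[H_c(t)\,\zeta_c(t)+\mu\,a_c(t)\,Z_c(t)\big].
\]
Integrate over $t\in[0,1]$. By~\eqref{eq:Z}, Fubini's theorem and~\eqref{eq:poisson}, the right-hand side becomes
\[
\sum_c\int_0^1\zeta_c(s)\Big[H_c(s)+\mu\int_0^sa_c(t)\,dt\Big]ds=\sum_c\int_0^1\zeta_c(s)\,ds=\sum_cZ_c(0).\qedhere
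\]
\end{proof}

\subsection{From Welfare to Interim Probabilities}\label{ssec:interim}

A deterministic scheme maps the order and the activations it has seen to decisions. For a fixed instance there are finitely many such schemes, and randomized schemes are their mixtures. So the vectors of assignment probabilities form a polytope, as do their linear images. We use the following standard fact, proved in Appendix~\ref{app:separation}.

\begin{lemma}\label{lem:separation}
Let $K\subseteq\R^d$ be a polytope and let $y\in\R^d$. Suppose that for every $w\in\R_+^d$ some $q\in K$ has $w\cdot q\ge w\cdot y$. Then some $q\in K$ has $q\ge y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Lemma~\ref{lem:upper} shows that the second statement implies the first. Conversely, let $\alpha$ satisfy~\eqref{eq:border}, and fix weights $w_{e,c}\ge0$. By Lemma~\ref{lem:separation} it is enough to find a scheme with expected weight at least $\sum_c\alpha_cW_c$, where $W_c=\sum_ex_ew_{e,c}$.

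Condition~\eqref{eq:border} is symmetric, so we may number the channels so that $W_1\ge\dots\ge W_k$. Put $W_{k+1}=0$. Let $X_e$ indicate that $e$ is active, and run Height Pricing with the values $v_{e,c}=w_{e,c}X_e$. An inactive request has no positive surplus and is rejected, so this is a valid scheme. Uniform arrival times are $\mu$-balanced for $x$. By Theorem~\ref{thm:welfare} and~\eqref{eq:poisson}, the expected weight is at least
\[
\sum_cW_c\int_0^1a_c(t)\,dt=\sum_{j=1}^k(W_j-W_{j+1})\,\beta_j(\mu)\ge\sum_{j=1}^k(W_j-W_{j+1})\sum_{c\le j}\alpha_c=\sum_c\alpha_cW_c .\qedhere
\]
\end{proof}

Corollary~\ref{cor:union} follows by taking all channels equal to $M$; the details are in Appendix~\ref{app:union}.

\section{Unannounced Order}\label{sec:unannounced}

The backward pass needs the order of the future. When the order is unknown, we split each request into many unlikely copies spread evenly over time. The scheme can draw the order of the copies itself, and a real request plays the part of its first active copy. The loss comes from the later active copies, which have no real request behind them.

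\begin{proof}[Proof of Theorem~\ref{thm:unannounced}]
Fix a positive integer $N$.

\emph{The virtual instance.} Replace each $e$ by copies $(e,1),\dots,(e,N)$ that are parallel to $e$ in every channel. Each copy of $e$ is active independently with probability $x_e/N$. The copy $(e,j)$ has an independent uniform time in the interval $((j-1)/N,\,j/N]$, which we call \emph{round} $j$. At any time in round $j$, the vector of activation probabilities multiplied by densities is $x$ on the copies of round $j$ and zero elsewhere. So these arrivals are $\mu$-balanced.

Given $w\in\R_+^E$, let each active copy of $e$ have value $w_e$ in every channel, and let inactive copies have value zero. Theorem~\ref{thm:welfare} bounds the expected welfare from below by
\[
\sum_e\sum_{j=1}^N\sum_{c=1}^k\frac{w_ex_e}{N}\int_{(j-1)/N}^{j/N}N\,a_c(t)\,dt=\beta_k(\mu)\sum_ew_ex_e .
\]
By Lemma~\ref{lem:separation} there is a scheme $\mathcal V$ for the virtual instance, in announced order, that assigns at least $\beta_k(\mu)x_e$ copies of $e$ in expectation, for every $e$.

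\emph{The coupling.} Before any arrival, draw the virtual order. Independently, draw $n$ uniform times in $[0,1]$ and sort them. Give the $i$-th smallest time to the $i$-th real arrival. Since the real order is uniformly random, the rounds $J_e$ of the real requests are independent and uniform on $[N]$.

When an active $e$ arrives, \emph{mark} it with probability $(1-x_e/N)^{J_e-1}$. If $e$ is marked, declare $(e,J_e)$ active and the earlier copies of $e$ inactive, and declare each later copy active independently with probability $x_e/N$. If $e$ is inactive or unmarked, declare all its copies inactive. The first active copy of $e$ is then $(e,j)$ with probability $(x_e/N)(1-x_e/N)^{j-1}$. Hence the copies are active independently with probability $x_e/N$, and independently of the virtual order, as $\mathcal V$ requires.

\emph{The real scheme.} Let $G$ be the event that no two of the $n$ drawn times lie in the same round. It is known at the start, it is independent of the activations of the real requests, and $\Pr(G^c)\le n^2/(2N)$. If $G$ fails, reject everything.

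Suppose $G$ holds and $e$ arrives. Every request that has not yet arrived belongs to a round after $J_e$. So the status of all copies in rounds $1,\dots,J_e$ is determined, and we can run $\mathcal V$ to the end of round $J_e$. If $e$ is marked and $\mathcal V$ assigns $(e,J_e)$ to channel $c$, assign $e$ to $c$. Otherwise reject $e$. The requests in channel $c$ correspond to a subset of an independent set of copies, so they are independent in $M_c$.

\emph{The loss.} Let $B_e$ be the number of active copies of $e$. Those other than the first have expected number
\[
\E(B_e-1)^+\le\E\binom{B_e}{2}\le\frac{x_e^2}{2}.
\]
Consider the full run of $\mathcal V$, which is defined whether or not $G$ holds. It assigns the first active copy of $e$ with probability at least $\beta_k(\mu)x_e-x_e^2/2$. That event implies that $e$ is active, so its intersection with $G^c$ has probability at most $x_en^2/(2N)$. Thus $e$ is assigned with probability at least
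\[
\Big(\beta_k(\mu)-\frac{x_e}{2}-\frac{n^2}{2N}\Big)x_e .
\]
The vectors of assignment probabilities of schemes for unannounced order form a polytope that does not depend on $N$. Letting $N\to\infty$ completes the proof.
\end{proof}

The instances of Lemma~\ref{lem:upper} have $x_e=\mu/n\to0$. So $\beta_k(\mu)$ is the exact optimal constant in unannounced random order as the probabilities vanish. Whether the term $x_e/2$ can be removed for every $k\ge2$ and every matroid is open.

\appendix

\section{Warm Up: $k$ Single Items}\label{app:warm}

It may help to see the backward pass when every channel is uniform of rank one and each request has one value $v$. The price $\tau_c$ of an empty channel is then the largest height in that channel, and it is also the channel's potential. Suppose $\tau_1\le\dots\le\tau_k$, as holds at the start, and put $\tau_{k+1}=\infty$. Then $m_c(v,\tau)=(v-\tau_{c+1})^+$, and~\eqref{eq:update} reads
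\[
\tau_c\ \leftarrow\ \E\max\{\tau_c,\ \min\{v,\tau_{c+1}\}\}.
\]
The new values are again sorted. This is the recursion of~\cite{DLR} for the marginal values of the remaining items, and the mechanism fills the channels in the order $1,\dots,k$.

In a general matroid, requests face different prices in the same channel, and the prices of one request need not be sorted. The maximum in the definition of $m_c$ deals with the second point. The first is harmless because the analysis uses only the total price, through Lemma~\ref{lem:potential}(d).

\section{Deferred Proofs}

\subsection{Deferred Proof of Lemma~\ref{lem:upper}}\label{app:upper}

The number $B$ of active requests has law $\Bin(n,\mu/n)$. The channels in $S$ receive at most $\min\{B,|S|\}$ requests in total. A scheme that guarantees $\alpha$ sends at least $\mu\sum_{c\in S}\alpha_c$ requests to them in expectation. Hence
\[
\mu\sum_{c\in S}\alpha_c\le\E\min\{B,|S|\}.
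\]
As $n\to\infty$ the right-hand side tends to $\mu\beta_{|S|}(\mu)$. The last claim of the lemma follows from the same count with $S=[k]$.\qed

\subsection{Deferred Proof of Lemma~\ref{lem:separation}}\label{app:separation}

The set $D=K-\R_+^d$ is closed and convex. If $y\notin D$, then some $w$ satisfies $w\cdot y>\sup_{q\in D}w\cdot q$. The supremum is finite only if $w\ge0$, and then the inequality contradicts the hypothesis. So $y\in D$.\qed

\subsection{Deferred Proof of Corollary~\ref{cor:union}}\label{app:union}

Take $M_1=\dots=M_k=M$ and $\mu=k$. The vector $\alpha_c=\Pr(\Poi(k)\ge c)/k$ is nonincreasing in $c$, so it satisfies~\eqref{eq:border} by~\eqref{eq:beta}. Its coordinates sum to $\gamma_k$. Theorem~\ref{thm:border} gives the scheme in the first part. For optimality, let $M$ be uniform of rank one and $x_e=k/n$. Then $M^{\vee k}$ is uniform of rank $k$, the vector $x$ lies in its polytope, and Lemma~\ref{lem:upper} applies.

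For the second part, let $v_e$ be the single value of $e$. Let $I$ be a maximum-weight independent set of $M^{\vee k}$, with ties broken by a fixed rule, and put $X_e=\one\{e\in I\}$. Theorem~\ref{thm:welfare} uses only the joint law of each pair $(v_e,X_e)$, so it does not matter that $X_e$ depends on the other values. The vector $x=\E X$ is an average of indicator vectors of independent sets of $M^{\vee k}$, so it has load $k$. With uniform times, Theorem~\ref{thm:welfare} and~\eqref{eq:poisson} bound the expected welfare from below by
\[
\beta_k(k)\sum_e\E[v_eX_e]=\gamma_k\,\E\sum_{e\in I}v_e .\tag*{\qed}
\]

\end{document}
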